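\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\ct}{\mathcal T}
\newcommand{\qand}{\quad\text{and}\quad}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{T}{Theorem}[section]
\newtheorem{Proposition}[T]{Proposition}
\newtheorem{Lemma}[T]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[T]{Remark}
\newtheorem{Definition}{Definition}

\title[The optimal rate of mixing for cone structures on the sphere]{Recurrence times and the optimal rate of mixing\\ for cone structures on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

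\begin{document}

\begin{abstract}
We study area-preserving diffeomorphisms of the two-sphere that preserve a cone field outside a thin set, as the classical non-uniformly hyperbolic examples do. We show that for no $C^2$ map of this kind do the correlations of all H\"older observables decay like $n^{-\beta}$ with $\beta>5$. We also construct a $C^\infty$ map of this kind whose correlations are $O(n^{-5})$. Thus the topology of the sphere restricts the rates of mixing that invariant cones can produce, and the best exponent is exactly~$5$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A chaotic dynamical system forgets its initial state, and one would like to know how quickly. Let $f$ be a diffeomorphism of a closed surface preserving the normalized area $\leb$. The loss of memory is measured by the \emph{correlation function}
\[
\cc_n(\varphi,\psi)=\left|\int(\varphi\circ f^n)\,\psi\,d\leb-\int\varphi\,d\leb\int\psi\,d\leb\right|,
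\]
where $\varphi$ and $\psi$ belong to one of the spaces $H_\eta$ of H\"older continuous functions with exponent $0<\eta\le1$.

For Anosov diffeomorphisms these correlations decay exponentially. Beyond uniform hyperbolicity, Young \cite{Y1,Y2} related their decay to the tail of the recurrence times to a set with a Markov structure. Alves and Pinheiro \cite{AP} obtained subexponential rates for invertible systems, under an assumption of uniform contraction along stable leaves. An argument of Gou\"ezel later removed that assumption; see \cite{MT,KKM}. In this theory a tail of order $n^{-\beta-1}$ gives correlations of order $n^{-\beta}$, whatever the H\"older exponent of the observables.

These results do not tell us which tails, and hence which rates, can occur for a smooth map on a given surface. The torus is the only surface with Anosov diffeomorphisms. Katok \cite{K} constructed smooth Bernoulli diffeomorphisms on every surface, by slowing down a toral automorphism near some fixed points and passing first to the sphere. Gerber and Katok \cite{GK} used the same procedure to smooth pseudo-Anosov maps. Pesin, Senti and Shahidi \cite{PSS} obtained, on every compact oriented surface, maps with H\"older derivative whose correlations satisfy polynomial upper and lower bounds; see also \cite{V}. For smooth maps of the torus with a neutral fixed point, polynomial rates were found by Liverani and Martens \cite{LM}, and the sharp power by Eslami and Liverani \cite{EL}.

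In all these examples hyperbolicity comes from an invariant family of cones, as in the criteria of \cite{W,KB}, and the slow mixing comes from neutral points introduced in the construction. One might hope that a better construction would give arbitrarily large exponents on the sphere, or even exponential decay. The purpose of this work is to show that this is impossible, and to find the exact limit.

\subsection{Cone structures}

By a \emph{cone} in a tangent plane we mean a closed interval of directions, different from a point and from the whole projective line. A \emph{finite graph} is a compact set homeomorphic to a finite simplicial complex of dimension at most one.

\begin{Definition}
A compact $f$-invariant set $K$ is \emph{thin} if it is the union of an invariant finite graph $K_0$ and of finitely many orbits, each of which converges, in the past and in the future, to periodic orbits contained in $K_0$.
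\end{Definition}

\begin{Definition}
We say that $f\colon S^2\to S^2$ has a \emph{cone structure} if there are a thin set $K$ and a continuous field of cones $C(z)$ on $S^2\setminus K$ such that
\[
Df(z)\,C(z)\subset C(f(z))\quad\text{for all } z\in S^2\setminus K.
\]
\end{Definition}

\begin{Remark}
We require neither expansion nor strict invariance, and the cones may degenerate in any way near $K$. The graph $K_0$ allows for finite sets of singularities and for saddle connections. The additional orbits allow for non-periodic singularities, like those of the generalized pseudo-Anosov maps in \cite{CH}.
\end{Remark}

\subsection{Main results}

We define the \emph{mixing exponent} of $f$ as
\[
\beta(f)=\sup\big\{\beta\ge0\colon\ \cc_n(\varphi,\psi)=O(n^{-\beta})\text{ for all $\eta$ and all }\varphi,\psi\in H_\eta\big\}.
\]
Exponential and stretched exponential decay both give $\beta(f)=\infty$. Our first result is the obstruction.

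\begin{maintheorem}\label{th.A}
Let $f$ be an area-preserving $C^{1+\alpha}$ diffeomorphism of $S^2$, $0<\alpha\le1$, with a cone structure. Then $\beta(f)\le1+4/\alpha$. In particular, $\beta(f)\le5$ if $f$ is $C^2$.
\end{maintheorem}

The second result shows that $5$ cannot be lowered, however smooth the map.

\begin{maintheorem}\label{th.B}
There is an area-preserving $C^\infty$ diffeomorphism $f$ of $S^2$ such that
\begin{enumerate}
\item $f$ has a cone structure for which $K$ consists of four fixed points;
\item $f$ has non-zero Lyapunov exponents almost everywhere;
\item $\cc_n(\varphi,\psi)=O(n^{-5})$ for all $\eta$ and all $\varphi,\psi\in H_\eta$.
\end{enumerate}
In particular, $\beta(f)=5$.
\end{maintheorem}

Theorem~\ref{th.A} is deduced from the following statement, in which no invariant measure appears.

\begin{maintheorem}\label{th.C}
Every topologically mixing $C^1$ diffeomorphism of $S^2$ with a cone structure has a non-hyperbolic periodic point.
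\end{maintheorem}

\begin{Remark}
We do not settle whether the sphere carries a smooth area-preserving diffeomorphism with exponential decay of correlations. What we prove is that such a map, and indeed any $C^2$ map with $\beta(f)>5$, has only hyperbolic periodic points and has no cone structure.
\end{Remark}

The example of Theorem~\ref{th.B} follows Katok's idea of slowing down a toral automorphism. The difference lies in the choice of the slowdown and of the smooth structure at the four singular points. Near each of them, our map is the time-one map of the Hamiltonian $y^2-x^3$. The derivative there is a non-trivial shear, and the recurrence times have a tail $O(n^{-6})$. Proposition~\ref{pr.neutral} shows that this type of fixed point is forced: any other non-hyperbolic periodic point of a smooth map gives $\beta(f)\le3$.

Throughout, $C$ denotes positive constants that may change from line to line, and $a\approx b$ means $C^{-1}\le a/b\le C$.

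\section{Neutral periodic points}

Here we bound $\beta(f)$ by testing the correlations on small sets that remain small for a long time. A test of this kind is used in \cite{DKR} to show that exponential mixing requires a non-zero Lyapunov exponent. To get the optimal bound we have to choose the shape of the sets.

Let $p$ be a non-hyperbolic periodic point of period $q$ of an area-preserving map $f$, and let $g=f^{2q}$. In suitable local coordinates $z=(x,y)$ centered at $p$, the derivative $Dg(0)$ is either a rotation (possibly the identity) or the shear $(x,y)\mapsto(x+y,y)$. If $f$ is $C^2$, we call $p$ a \emph{cusp} when $Dg(0)$ is the shear and the second component $g_2$ satisfies $\partial_x^2g_2(0)\ne0$.

\begin{Proposition}\label{pr.neutral}
Let $f$ be an area-preserving diffeomorphism of a closed surface with a non-hyperbolic periodic point $p$.
\begin{enumerate}
\item If $f$ is $C^{1+\alpha}$, then $\beta(f)\le1+4/\alpha$.
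\item If $f$ is $C^3$ and $p$ is not a cusp, then $\beta(f)\le3$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We first choose norms $\|\cdot\|_n$ on $\RR^2$ such that, for large $n$,
\begin{equation}\label{eq.norm}
\|g(z)\|_n\le(1+C_0/n)\|z\|_n\quad\text{whenever }\|z\|_n\le1.
\end{equation}
We have $g(z)=Dg(0)z+O(|z|^{1+\alpha})$. If $Dg(0)$ is a rotation, take $\|z\|_n=n^{1/\alpha}|z|$. If it is the shear, take
\[
\|z\|_n=\max\{n^a|x|,\,n^{a+1}|y|\},\qquad a=2/\alpha.
\]
The shear has norm at most $1+1/n$, and the remainder has norm at most $Cn^{a+1-a(1+\alpha)}\|z\|_n=Cn^{-1}\|z\|_n$.

Under the assumptions of item (2) we use $\alpha=1$ for a rotation. For the shear we may take $a=1$, because the two components of the remainder are now $O(|z|^2)$ and $O(|xy|+y^2+|z|^3)$.

In every case \eqref{eq.norm} holds, and the unit ball of $\|\cdot\|_n$ has area $\approx n^{-d}$, where $0<d\le1+4/\alpha$ in item (1) and $0<d\le3$ in item (2). Moreover $\|z\|_n\le n^b|z|$ for some fixed $b$.

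Let $\chi\colon[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
\varphi_n(z)=\chi(\|z\|_n)\qand\psi_n(z)=\chi(2e^{C_0}\|z\|_n).
\]
By \eqref{eq.norm}, $\varphi_n\circ g^n=1$ on the support of $\psi_n$. Hence, for large $n$,
\[
\cc_{2qn}(\varphi_n,\psi_n)=\left(1-\int\varphi_n\,d\leb\right)\int\psi_n\,d\leb\approx n^{-d}.
\]
Both functions have $H_\eta$-norm at most $Cn^{b\eta}$. Suppose that $\cc_n(\varphi,\psi)=O(n^{-\beta})$ for all $\varphi,\psi\in H_\eta$. The uniform boundedness principle, applied in each variable, gives
\[
\cc_n(\varphi,\psi)\le Cn^{-\beta}\|\varphi\|_{H_\eta}\|\psi\|_{H_\eta}.
\]
Therefore $\beta\le d+2b\eta$. Letting $\eta\to0$ we get $\beta(f)\le d$.
\end{proof}

If $\beta(f)>0$, then $f$ is mixing, and so topologically mixing. Theorem~\ref{th.A} thus follows from Proposition~\ref{pr.neutral} and Theorem~\ref{th.C}.

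\section{Singularities of the cone field}

In this section we prove Theorem~\ref{th.C}. We assume that all periodic points in $K$ are hyperbolic and reach a contradiction.

Let $D$ be a closed disk, with piecewise $C^1$ boundary disjoint from $K$. The \emph{index} of $D$ is the rotation of the axis of the cones along $\partial D$, measured in a planar chart containing $D$ and divided by $2\pi$. It is a half-integer. By the Poincar\'e--Hopf theorem for line fields, the indices of finitely many disjoint disks covering $K$ add up to $2$. We shall cover $K$ by disks of non-positive index.

\subsection{Trees of saddles}

The set $S^2\setminus K_0$ has finitely many components, which are permuted by $f$. Since $f$ is topologically mixing, there is only one. By the Jordan curve theorem, each component of $K_0$ is then a finite tree, possibly a single point.

Replacing $f$ by an iterate, we may assume that it fixes the vertices of these trees. The fixed points in $K_0$ are hyperbolic, hence finite in number, and we regard all of them as vertices. Replacing $f$ by $f^2$, which creates no new fixed point in $K_0$, we may assume that their eigenvalues are positive. They are saddles, since a topologically mixing map has no sinks or sources.

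An open edge contains no fixed point. It is therefore a branch of the unstable manifold of one of its endpoints, and a branch of the stable manifold of the other. We call \emph{free} those branches of vertices that are not edges. They are disjoint from $K_0$. A tree with $m$ vertices has $m-1$ edges, and so it has
\[
k=2m-(m-1)=m+1\ge2
\]
free stable branches, and $k$ free unstable branches. Each orbit in $K\setminus K_0$ lies on a free stable branch and on a free unstable branch.

Fix a component $\ct$ of $K_0$. Attach to $\ct$ a short initial segment of each of its $2k$ free branches. We call these segments \emph{legs}, and denote the resulting piecewise $C^1$ tree by $\ct^+$. Choose a thin closed disk $N\supset\ct^+$ such that
\begin{enumerate}
\item[i)] $\ct^+\cap\partial N$ consists of the outer endpoints of the legs;
\item[ii)] $N\cap K\subset\ct^+$;
\item[iii)] if $z$ is the outer endpoint of an unstable leg, then the segment $(z,f^2(z)]$ of its branch is disjoint from $N$.
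\end{enumerate}
The disks of different trees can be taken disjoint. The set $N\setminus\ct^+$ has $2k$ components, which we call \emph{sectors}. Each sector lies between two consecutive legs.

\subsection{The index of a tree}

In the interior of each stable leg choose a point $x\notin K$. Choose also a short $C^1$ arc $\gamma$ with $\gamma(0)=x$, disjoint from $K$, transverse to the leg and tangent to the cones. This is possible because the cones have non-empty interior. All the arcs $f^n(\gamma)$, $n\ge0$, are disjoint from $K$ and tangent to the cones.

In the interior of each unstable leg choose a point $y\notin K$. Choose also a short segment $L\subset\inte N\setminus K$ through $y$, transverse to the leg and to all the directions of the cones.

\begin{Lemma}\label{le.arcs}
For large $n$, each of the two halves of each arc $f^n(\gamma)$ has an initial part that runs from $f^n(x)$, inside one sector and close to $\ct^+$, to a point close to the outer endpoint of an unstable leg.
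\end{Lemma}

\begin{proof}
Consider the half $t>0$, and follow the orbit of $\gamma(t)$ for small $t$. It approaches a vertex without lying on its local stable manifold, and so it leaves along an unstable branch. If this branch is an edge, the orbit follows it to the next vertex. It does not lie on that edge, because $\gamma\cap K=\emptyset$, and so it again leaves along an unstable branch. As $\ct$ has no cycles, the orbit eventually follows an unstable leg, with outer endpoint $z$, say.

Up to this moment the orbit stays as close as we wish to $\ct^+$, provided $t$ is small. Its first iterate outside $\inte N$ is close to the segment $[z,f(z)]$. By iii), the next iterate is outside $N$.

Let $t_n$ be the least $t>0$ such that $f^i(\gamma(t))\notin\inte N$ for some $0\le i\le n$. This is well defined for large $n$, and $t_n\to0$. By continuity, $f^i(\gamma(t_n))\in N$ for all $0\le i\le n$. The previous paragraph then shows that the iterate lying outside $\inte N$ is the $n$-th one. Thus the arc $f^n(\gamma([0,t_n]))$ lies in $N$, stays close to $\ct^+$, and ends close to the outer endpoint of an unstable leg.

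It remains to see that this arc meets $\ct^+$ only at $f^n(x)$. The union of $\ct$ and the unstable legs is backward invariant and is disjoint from $\gamma$. A point on a stable leg never leaves $N$, whereas the orbit of $\gamma(t)$ does, for $0<t\le t_n$.
\end{proof}

It follows that each sector next to a stable leg has an unstable leg on its other side. So stable and unstable legs alternate, and each sector contains exactly one of the $2k$ arcs given by Lemma~\ref{le.arcs}. For large $n$, this arc has to cross the segment $L$ on the unstable leg of its sector. We cut it at its first point in $L$, which it reaches from the side of $L$ that faces $\ct$. Finally, we join the two arcs that end on the same $L$ by the part of $L$ between them.

The result is a simple closed curve in $\inte N\setminus K$ that crosses each leg exactly once. It bounds a disk $D\subset N$ that contains $\ct$ and the inner part of each leg.

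\begin{Lemma}\label{le.index}
The index of $D$ is $1-k/2\le0$.
\end{Lemma}

\begin{proof}
Go once around $\partial D$ in the positive direction. The tangent line rotates by $2\pi$, if we count the exterior angles at the corners. Along the pieces of the arcs $f^n(\gamma)$ it remains inside the cones.

Near one of the segments $L$, use positively oriented coordinates in which $L$ is vertical and $D$ lies to its left. There the cones do not contain the vertical direction. The curve arrives moving to the right, goes up along $L$, and leaves moving to the left. Hence the tangent line makes one positive half-turn with respect to the cones. This happens $k$ times, so the cones rotate by $2\pi-k\pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.C}}

Each point $w\in K\setminus K_0$ is isolated in $K$, and we define its index as that of a small disk around it. By the invariance of the cones, this index is constant along the orbit of $w$. We claim that it is zero.

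Replacing $w$ by a backward iterate, we may assume that it lies in the interior of an unstable leg. Perform the construction above twice, with the point $y$ just before $w$ and just after $w$, keeping the other choices and $n$ the same. We obtain disks $D\subset D'$ with $(D'\setminus D)\cap K=\{w\}$. They have the same index by Lemma~\ref{le.index}, which proves the claim.

Now take one disk $D$ for each component of $K_0$. These disks cover all but finitely many points of $K$, and the remaining points have index zero. So the total index is at most $0$, whereas it must be $2$. \qed

\section{A sphere with cusp intermittency}

Here we construct the map of Theorem~\ref{th.B} and estimate its recurrence times.

\subsection{The map}\label{se.map}

Let $A$ be the automorphism of $\TT^2=\RR^2/\ZZ^2$ with matrix $\left(\begin{smallmatrix}5&8\\8&13\end{smallmatrix}\right)$. Its eigenvalues are $\lambda=9+4\sqrt5$ and $\lambda^{-1}$, and we put $\kappa=\log\lambda$. We use local orthonormal coordinates $(u,s)$ along the unstable (horizontal) and stable (vertical) directions.

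Let $\Sigma$ be the set of the four points with $z=-z$. They are fixed by $A$, and $\TT^2/\pm$ is a topological sphere. In coordinates centered at a point of $\Sigma$, let $B(r)=\{|u|,|s|<r\}$. We use the same symbol for the union of the four boxes. Fix $r$ so that they are embedded and disjoint, and let $\rho=r/(4\lambda)$.

\subsubsection*{The rectangles}
The point $(1/4,0)$ is fixed by $A$. As in \cite{AW}, take a stable segment $\Gamma^s$ and an unstable segment $\Gamma^u$ through it, each having its endpoints on the other. The complement of $\Gamma=\Gamma^s\cup\Gamma^u$ consists of finitely many open rectangles. We take the segments so long that these have diameter less than $\rho/100$. Note that
\[
A(\Gamma^s)\subset\Gamma^s,\qquad A^{-1}(\Gamma^u)\subset\Gamma^u\qand\Gamma\cap\Sigma=\emptyset.
\]
Let $X$ be the union of the rectangles that do not meet $B(\rho)$, and let $\Lambda$ be one of them. Since $A$ is mixing, we may fix finitely many \emph{connecting orbits}. These are segments of $A$-orbits that avoid $\Gamma\cup\Sigma$: one from each rectangle of $X$ to $\Lambda$, and two from $\Lambda$ to $\Lambda$ with consecutive lengths.

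\subsubsection*{Two local flows}
Near a point of $\Sigma$, the map $A$ is the time-one map of $V_0=\kappa(u\partial_u-s\partial_s)$. The function $E=us$ is a first integral, and $\theta=(2\kappa)^{-1}\log|u/s|$ satisfies $V_0\theta=1$. An orbit with $E\ne0$ crosses $B(r)$ in time
\[
T_0(E)=\kappa^{-1}\log(r^2/|E|).
\]

On the other hand, consider in $\RR^2$ the vector field $V_1=2y\,\partial_x+3x^2\partial_y$, with first integral $H=y^2-x^3$. The level $H=0$ consists of the origin, one incoming orbit and one outgoing orbit. A level $H=E\ne0$ is a single orbit, which comes from infinity and returns to infinity in the finite time
\[
T_1(E)=\int_{-E^{1/3}}^\infty\frac{dx}{\sqrt{x^3+E}}=c_\pm|E|^{-1/6}.
\]
Here $c_\pm>0$ depends only on the sign of $E$.

\subsubsection*{The slowdown}
Fix $\varepsilon>0$ so small that
\begin{enumerate}
\item[i)] $3\lambda\sqrt\varepsilon<\rho$, and the closure of $B(3\lambda\sqrt\varepsilon)$ meets neither $\Gamma$ nor the connecting orbits;
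\item[ii)] $T_1-T_0$ is positive and decreasing in $|E|$ for $0<|E|\le\varepsilon$.
\end{enumerate}
Let $\chi$ be a smooth even function, non-increasing in $|E|$, equal to $1$ for $|E|\le\varepsilon/2$ and to $0$ for $|E|\ge\varepsilon$. Define
\[
\tau=\chi\cdot(T_1-T_0),\qquad T=T_0+\tau\qand D(E)=-\kappa E\,\tau'(E)\ge0.
\]
Take a smooth function $b(\theta)\ge0$ with integral $1$, supported where $1/2\le|s/u|\le2$, and put
\[
a=1+\tau(E)\,b(\theta)\qand V=V_0/a.
\]
The function $a$ equals $1$ near the axes, away from the origin, and outside $B(2\sqrt\varepsilon)$. We extend it by $1$ to a smooth function on $\TT^2\setminus\Sigma$. The flow of $V$ preserves $\omega=a\,du\wedge ds$, and its orbits cross $B(r)$ in time $T(E)$.

Let $\hat f\colon\TT^2\to\TT^2$ be the time-one map of $V$ on $B(\rho)$, and $A$ outside $B(3\lambda\sqrt\varepsilon)$. The two definitions agree where both apply. The map $\hat f$ is a homeomorphism that fixes $\Sigma$, is smooth elsewhere, preserves $\omega$ and commutes with $z\mapsto-z$. It induces a homeomorphism $f$ of $\TT^2/\pm$.

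\subsubsection*{The smooth structure}
We now define a chart at each $p\in\Sigma$. Let
\[
W=\big(B(r)\cap\{|E|<\varepsilon/2\}\big)/\pm\qand W_1=\{|H|<\varepsilon/2\}\subset\RR^2.
\]
In the quotient, $p$ has a single incoming and a single outgoing orbit. On $W$ let $t^-$ and $t^+$ be the time elapsed since entering $B(r)$ and the time left before leaving it, for the flow of $V$. On $W_1$ let them be the times from and to infinity for $V_1$.

Remove from $W$ the singular point and the outgoing orbit. Then $(E,t^-)$ is a diffeomorphism of what remains onto
\[
\{(E,t)\colon |E|<\varepsilon/2,\ 0<t<T_1(E)\},\quad\text{where }T_1(0)=\infty.
\]
The same holds for $(H,t^-)$ on $W_1$, and likewise for $t^+$ if we remove the incoming orbit instead. Since $t^-+t^+=T_1$ on both sides, matching these coordinates gives a single diffeomorphism $W\setminus\{p\}\to W_1\setminus\{0\}$ that takes $V$ to $V_1$. It extends to a homeomorphism $W\to W_1$, because on either side a sequence tends to the singular point if and only if both $t^\pm\to\infty$. It takes $\omega=\kappa\,dt^-\wedge dE$ to $\kappa\,dt^-\wedge dH=\kappa\,dx\wedge dy$.

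With these four charts, $\TT^2/\pm$ is a $C^\infty$ surface and $\omega$ is a $C^\infty$ area form. The map $f$ is a $C^\infty$ diffeomorphism, as near each singular point it is the time-one map of $V_1$. By the classification of surfaces and Moser's theorem \cite{M}, we may identify this surface with $S^2$ so that $\omega$ is a multiple of the standard area.

\subsection{The cone field}

Define $h\colon[0,\infty]\to[1/2,2]$ by
\[
h(w)=\frac1{4w}\ \text{ on }[\tfrac14,\tfrac12],\qquad h(w)=w\ \text{ on }[\tfrac12,2],\qquad h(w)=\frac4w\ \text{ on }[2,4],
\]
and $h=1$ elsewhere. This function is continuous, and $h(w)/w$ is non-increasing. In $B(r)\setminus\Sigma$ put $w=|s/u|$ and
\[
\tilde h=1+\chi(E/2)\,(h(w)-1).
\]
Then $\tilde h=1$ outside $B(3\sqrt\varepsilon)$, and we extend it by $1$. The cones $|\delta s|\le\tilde h\,|\delta u|$ form a continuous field on $\TT^2\setminus\Sigma$, which passes to the quotient.

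\begin{Lemma}\label{le.cones}
This cone field is forward invariant under $\hat f$.
\end{Lemma}

\begin{proof}
The map $A$ preserves the cone $|\delta s|\le|\delta u|$, so it suffices to check invariance under the flow of $V$ in $B(r)$. Where $V=V_0$, the ratio of $|\delta s/\delta u|$ to $w$ is constant along orbits, while $\tilde h/w$ does not decrease. On the axes the claim is immediate.

There remains the region where $|E|\le\varepsilon$ and $1/2\le w\le2$. There $\tilde h=w$, so the cone is given by $(\delta E/E)\,\delta\theta\ge0$. The quantity $\delta E/E$ is constant along the flow, and linearizing $\dot\theta=1/a$ gives
\[
\frac d{dt}(a\,\delta\theta)=-\frac{\tau'(E)\,b(\theta)}a\,\delta E=\frac{D(E)\,b(\theta)}{\kappa a}\,\frac{\delta E}E.
\]
Since $D\ge0$, the product $(\delta E/E)\,a\,\delta\theta$ does not decrease.
\end{proof}

\subsection{Partition and return times}

Let $\sigma$ be the first return time of $\hat f$ to $X$, and let $G=\hat f^\sigma$. Take $z=(u,s)\in X$ whose orbit avoids $\Gamma$ up to time $n=\sigma(z)$, and write $G(z)=(u',s')$. Let $P=I\times J$ and $P'=I'\times J'$ be the rectangles that contain $z$ and $G(z)$. We describe $G$ in the usual cross coordinates $(u',s)$.

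If $n=1$, then $G=A$ near $z$. If $n>1$, the intermediate iterates lie in one of the boxes $B(2\rho)$. In the coordinates of that box,
\begin{equation}\label{eq.range}
|u|,|s'|\le3\rho/\lambda\qand\rho\le|s|,|u'|\le3\lambda\rho,
\end{equation}
and these bounds even hold with $2$ in place of $3$. Such an orbit crosses the whole support of $b$, so that $u'=e^{\kappa(n-\tau(E))}u$. Equivalently,
\begin{equation}\label{eq.pass}
us=u's'=E\qand\log|u'|+\log|s|=\kappa n+\log|E|-\kappa\tau(E).
\end{equation}
For a fixed sign of $E$, the right hand side has derivative $1+D\ge1$ with respect to $\log|E|$.

\begin{Lemma}\label{le.branch}
There is a smooth map $(u',s)\mapsto(u,s')$ from $\overline{I'\times J}$ to $\overline{I\times J'}$ with the following properties.
\begin{enumerate}
\item It is $\lambda^{-1}$-Lipschitz for the maximum norm.
\item If $(u',s)\in I'\times J$, then $\sigma(u,s)=n$ and $G(u,s)=(u',s')$.
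\item The points $(u,s)$ in item (2) form the connected component of $P\cap\hat f^{-n}(P')$ that contains $z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $n=1$ we use the affine map given by $A$. For $n>1$ we solve \eqref{eq.pass}, keeping $n$ and the signs fixed. As $(u',s)$ ranges over $\overline{I'\times J}$, both $\log|u|$ and $\log|s'|$ change by at most $3/100$. So \eqref{eq.range} continues to hold, and $\hat f^n(u,s)=(u',s')$. Differentiating \eqref{eq.pass} we get
\[
\frac{\delta u}u=\frac1{1+D}\left(\frac{\delta u'}{u'}-D\frac{\delta s}s\right)\qand
\frac{\delta s'}{s'}=\frac1{1+D}\left(\frac{\delta s}s-D\frac{\delta u'}{u'}\right).
\]
If $|E|>\varepsilon$, these read $\delta u=\lambda^{-n}\delta u'$ and $\delta s'=\lambda^{-n}\delta s$. If $|E|\le\varepsilon$, then $|u|,|s'|\le\varepsilon/\rho$, and the derivative has norm at most $\varepsilon/\rho^2<\lambda^{-1}$. This proves (1).

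Write $z_j=\hat f^j(u,s)$. Consider the set of parameters in $I'\times J$ for which each $z_j$, $0\le j\le n$, lies in the same rectangle as $\hat f^j(z)$. It is open and non-empty. Suppose that it has a boundary point in $I'\times J$. At that parameter some $z_j$ lies in $\Gamma$.

By the choice of $\varepsilon$, we have $\hat f=A$ on $\Gamma^s$ and $\hat f^{-1}=A^{-1}$ on $\Gamma^u$. Hence $z_n\in\Gamma^s$ or $z_0\in\Gamma^u$. In the first case, as $u'\in I'$, the point $z_n$ lies inside a horizontal side of $P'$, and so $z_0\in\Gamma^u$. In the second case, as $s\in J$, the point $z_0$ lies inside a vertical side of $P$, and so $z_n\in\Gamma^s$. Thus both cases occur. Then $\hat f^n$ takes a neighborhood of $z_0$ in that vertical side to a vertical segment of $\Gamma^s$ centered at $z_n$. This segment enters $P'$, which is impossible.

So the set is all of $I'\times J$. This proves (2) and the statement about the range. The points $(u,s)$ so obtained form a connected set, which is open and closed in $P\cap\hat f^{-n}(P')$. This proves (3).
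\end{proof}

We call these components \emph{branches}. They form a partition of $X$, up to a null set. A \emph{word} is a finite sequence of branches, each of which ends in the rectangle where the next one begins.

For an orbit $(u_j,s_j)$ of $G$ that follows a word of length $k$, put $c_j=(u_{j+1},s_j)$ for $0\le j<k$. By Lemma~\ref{le.branch}, the entry $u_{j+1}$ is a $\lambda^{-1}$-Lipschitz function of $c_{j+1}$ if $j<k-1$, and $s_j$ is one of $c_{j-1}$ if $j>0$. By the contraction principle, each choice of $s_0$ and $u_k$ in the sides of the first and last rectangles determines exactly one orbit following the word. Writing $\Delta$ for the difference between two such orbits and iterating the Lipschitz bounds, we obtain
\begin{equation}\label{eq.shadow}
|\Delta c_j|\le\max\big\{\lambda^{-j}|\Delta s_0|,\ \lambda^{j+1-k}|\Delta u_k|\big\}.
\end{equation}

\subsection{Distortion}

Consider a tangent vector with slope $m=\delta s/\delta u\in[-1,1]$. Let $m'$ be the slope of its image under $DG$, and let $\mathcal J=|\delta u'/\delta u|$. On a branch with $n=1$ we have $\mathcal J=\lambda$ and $m'=\lambda^{-2}m$. On the other branches, \eqref{eq.pass} gives
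\begin{equation}\label{eq.jac}
\mathcal J=\left|\frac{u'}u\right|\big(1+D(1+\zeta)\big)\qand m'=\frac{s'}{u'}\left(\frac{1+\zeta}{1+D(1+\zeta)}-1\right),
\end{equation}
where $\zeta=mu/s\in[-1/2,1/2]$. Using \eqref{eq.range}, we see that in all cases
\begin{equation}\label{eq.exp}
\mathcal J\ge\lambda/3>1,\qquad|m'|\le1\qand|\partial m'/\partial m|\le9\lambda^{-2}<\lambda^{-1}.
\end{equation}

Moreover, $\log\mathcal J$ and $m'$ are Lipschitz functions of $(u',s,m)$, with a constant that does not depend on the branch. Indeed, $\log|E|$ is uniformly Lipschitz in $(u',s)$ by \eqref{eq.pass}, and hence so are $\log|u|$ and $\log|s'|$. The smooth positive function $1+D$ equals $\kappa c_\pm|E|^{-1/6}/6$ near $E=0$, and equals $1$ for $|E|\ge\varepsilon$. So $\log(1+D)$ is Lipschitz in $\log|E|$. Finally, $\log(1+D(1+\zeta))$ is Lipschitz in $\log(1+D)$ and $\zeta$.

Take two orbits that follow the same word of length $k$, each with a tangent vector as above. Then $|\Delta m_{j+1}|\le\lambda^{-1}|\Delta m_j|+C|\Delta c_j|$. Together with \eqref{eq.shadow}, and putting $\vartheta=\lambda^{-1/2}$, this gives
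\begin{equation}\label{eq.dist}
|\Delta\log\mathcal J_j|\le C\vartheta^j\big(|\Delta s_0|+|\Delta m_0|\big)+C\vartheta^{k-j}|\Delta u_k|.
\end{equation}

For a word $w$, let $|w|$ be the area of the set of points that follow it. Let $\mathcal J_w(t,s)$ be the product of the $\mathcal J_j$ along the orbit with $u_k=t$, $s_0=s$ and $m_0=0$. Since $\omega=du\wedge ds$ on $X$,
\begin{equation}\label{eq.area}
|w|=\iint\frac{dt\,ds}{\mathcal J_w(t,s)}.
\end{equation}
There are finitely many rectangles, so \eqref{eq.dist} and \eqref{eq.area} give
\begin{equation}\label{eq.mult}
|ww'|\approx|w|\,|w'|\quad\text{whenever $ww'$ is a word.}
\end{equation}

Now let $R$ be the first return time of $\hat f$ to $\Lambda$. We call \emph{symbols} the words that go from $\Lambda$ to $\Lambda$ with no intermediate visit to $\Lambda$. The function $R$ is constant on each symbol, and symbols can be concatenated freely.

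\begin{Lemma}\label{le.gibbs}
Let $i$ be a symbol, and let $w,w'$ be finite sequences of symbols whose first $k$ symbols agree. Then
\[
\left|\log\frac{|iw|}{|w|}-\log\frac{|iw'|}{|w'|}\right|\le C\vartheta^{k/2}.
\]
\end{Lemma}

\begin{proof}
Fix a value $s_*$ of the vertical coordinate in $\Lambda$, and consider
\[
Q_0=\frac{\mathcal J_w(t,s)}{\mathcal J_w(t,s_*)}\qand Q_1=\frac{\mathcal J_{iw}(t,s)}{\mathcal J_w(t,s_*)}.
\]
We claim that replacing $(w,t)$ by any $(w',t')$ changes $\log Q_0$ and $\log Q_1$ by $O(\vartheta^{k/2})$. Split all the products after the branch number $\lfloor k/2\rfloor$ of $w$.

The later factors of the numerator and of the denominator belong to orbits with the same final coordinate $t$. By \eqref{eq.dist}, their logarithms cancel up to $O(\vartheta^{k/2})$ in total. For the earlier factors, compare each orbit with the corresponding orbit for $(w',t')$. The two have the same initial vertical coordinate and slope, and they follow the same branches for at least $k/2$ further steps. By \eqref{eq.dist} again, the total change is $O(\vartheta^{k/2})$. This proves the claim.

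Up to factors $\exp O(\vartheta^{k/2})$, we may therefore treat $Q_0$ and $Q_1$ as functions of $s$ alone, the same for $w$ and $w'$. By \eqref{eq.area}, both ratios in the statement equal $\int Q_1^{-1}ds\big/\int Q_0^{-1}ds$ up to such a factor.
\end{proof}

\subsection{Tail estimate}

\begin{Lemma}\label{le.tail}
Almost every point of $\TT^2$ visits $\Lambda$, the values of $R$ have greatest common divisor $1$, and $\omega\{R>n\}\le Cn^{-6}$.
\end{Lemma}

\begin{proof}
The connecting orbits are also orbits of $\hat f$. The two with consecutive lengths give the statement about the divisor.

For $z\in X$ let $N(z)$ be the least $k\ge1$ with $G^k(z)\in\Lambda$. The set $\{N>k\}$ is a union of sets defined by words of length $k$. By \eqref{eq.mult} and the existence of the connecting orbits, a definite proportion of each such set reaches $\Lambda$ within a bounded number of further steps. Hence
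\[
\omega\{N>k\}\le C\xi^k\quad\text{for some }\xi<1.
\]
Almost every point visits $X$, and so almost every point visits $\Lambda$.

If $n$ is large and $\sigma(u,s)>n$, then $T(E)>n$. This gives $|E|\le Cn^{-6}$ and, by \eqref{eq.range}, $|u|\le Cn^{-6}$. Thus $\omega\{\sigma>t\}\le Ct^{-6}$ for all $t>0$.

If $R>n$ and $N=k$, then $\sigma\circ G^j>n/k$ for some $j<k$. Split the corresponding symbol into the first $j$ branches, the next branch, and the rest. By \eqref{eq.mult},
\[
\omega\{R>n\}\le C\sum_{k\ge1}\sum_{j<k}\xi^j\left(\frac kn\right)^6\xi^{k-j}\le Cn^{-6}.\qedhere
\]
\end{proof}

\subsection{Diameter estimate}

The observables are H\"older for the smooth structure of the sphere, which differs from that of the torus near $\Sigma$. So we have to control distances in the cusp charts. Below, $\dist$ denotes the distance between the projections to $S^2$.

\begin{Lemma}\label{le.diam}
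If $z,\tilde z$ belong to the same branch, then for $0\le i\le\sigma(z)$
\[
\dist\big(\hat f^i(z),\hat f^i(\tilde z)\big)\le C\max\{|\Delta u'|,|\Delta s|\}.
\]
\end{Lemma}

\begin{proof}
For bounded values of $n=\sigma(z)$ this holds because $f$ is smooth and $X$ is at a positive distance from $\Sigma$. Let $n$ be large, so that $|E|<\varepsilon/4$ on the branch. Let $\Psi(E,t)\in W_1$ be the point with $H=E$ and $t^-=t$. In the chart, the $i$-th iterate of $(u,s)$ is $\Psi(E,t_0+i)$, where $t_0=\kappa^{-1}\log(r/|s|)$. Moreover,
\[
T_1(E)=t_0+n+\kappa^{-1}\log(r/|u'|).
\]
So $t_0$ and $T_1(E)$ are uniformly Lipschitz functions of $(u',s)$.

By \eqref{eq.range}, both $t^\pm$ are bounded away from $0$ at these iterates, which therefore lie in a fixed compact subset of $W_1$. In particular $\partial_t\Psi=V_1$ is bounded there. The scaling $(x,y)\mapsto(\mu^2x,\mu^3y)$ takes $\Psi(E,t)$ to $\Psi(\mu^6E,t/\mu)$. Differentiating at $\mu=1$ we get
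\[
6E\,\partial_E\Psi=t\,\partial_t\Psi+(2x,3y).
\]
Since $t\le T_1(E)=6|E\,T_1'(E)|$ and $T_1(E)\ge1$, this yields $|\partial_E\Psi|\le C|T_1'(E)|$. Hence $\Psi(E,t_0+i)$ is a uniformly Lipschitz function of $(u',s)$.
\end{proof}

\section{Decay of correlations}

\subsection{The tower and its quotient}

Let $\Delta=\{(z,\ell)\colon z\in\Lambda,\ 0\le\ell<R(z)\}$. The tower map $F$ sends $(z,\ell)$ to $(z,\ell+1)$ if $\ell+1<R(z)$, and to $(\hat f^R(z),0)$ otherwise. Let $\nu$ be the probability measure that is the same multiple of $\omega$ on every level. It is $F$-invariant, and $F$ is invertible almost everywhere.

Let $\pi(z,\ell)$ be the projection of $\hat f^\ell(z)$ to $S^2$. Then $\pi\circ F=f\circ\pi$. As $R$ is a first return time and almost every point visits $\Lambda$, we have $\pi_*\nu=\leb$.

Almost every $z\in\Lambda$ has a bi-infinite sequence of symbols $(i_j)_{j\in\ZZ}$ under $\hat f^R$. Keeping only $\ell$ and $(i_j)_{j\ge0}$, we obtain a quotient tower $(\bar\Delta,\bar F,\bar\nu)$ over a one-sided full shift. We define the distance between two points on the same level to be $\vartheta^{k/2}$, where $k$ is the first index at which their symbols differ. Points on different levels are at distance $1$.

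By Lemma~\ref{le.gibbs}, the ratios $|i_0i_1\cdots i_k|/|i_1\cdots i_k|$ converge as $k\to\infty$. Their limit is the inverse Jacobian of the shift, and its logarithm is uniformly Lipschitz on the sets $\{i_0=i\}$. We use the following result of Young \cite{Y2}, in the form given in \cite[Theorem~2.7]{KKM}.

\begin{T}\label{th.young}
Consider a tower as above over a countable full shift, with an invariant probability measure on the base. Assume that the logarithm of the Jacobian is uniformly Lipschitz on the sets $\{i_0=i\}$, that the values of $R$ have greatest common divisor $1$, and that $\{R>n\}$ has measure $O(n^{-\beta-1})$ for some $\beta>0$. Let $\mathcal L$ be the transfer operator of $(\bar F,\bar\nu)$. Then, for every Lipschitz function $h$ with zero mean,
\[
\int|\mathcal L^nh|\,d\bar\nu\le C\|h\|_{\rm Lip}\,n^{-\beta}.
\]
\end{T}

By Lemma~\ref{le.tail}, this applies with $\beta=5$.

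\subsection{Proof of Theorem~\ref{th.B}}

Item (1) is Lemma~\ref{le.cones}. Item (2) follows from \eqref{eq.exp}, since almost every orbit visits $X$ with positive frequency and $f$ preserves area. For item (3) we have to pass from the quotient to the invertible tower. We follow Gou\"ezel's idea of counting returns rather than iterates \cite{MT,KKM}, and include the short argument.

\subsubsection*{Step 1}
Let $\cf_k$ be the $\sigma$-algebra on $\Delta$ generated by $\ell$ and by the symbols $i_j$ with $|j|\le k$. By \eqref{eq.shadow} and Lemma~\ref{le.diam}, the image under $\pi$ of an atom of $\cf_k$ has diameter at most $C\lambda^{-k}$. Taking differences of conditional expectations, for $\varphi\in H_\eta$ we may write
\[
\varphi\circ\pi=\sum_{k\ge0}\varphi_k,\quad\text{with $\varphi_k$ being $\cf_k$-measurable and }\|\varphi_k\|_\infty\le C\lambda^{-\eta k}.
\]
So it is enough to prove that
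\begin{equation}\label{eq.goal}
\left|\int(\varphi\circ F^n)\,\psi\,d\nu-\int\varphi\,d\nu\int\psi\,d\nu\right|\le C(k+1)^6n^{-5}
\end{equation}
for all $n\ge3$ and all $\cf_k$-measurable functions $\varphi,\psi$ bounded by $1$.

\subsubsection*{Step 2}
Let $q=\lfloor n/3\rfloor$, and consider the $\cf_k$-measurable functions
\[
R^+=R(i_0)+\dots+R(i_k)-\ell\qand R^-=\ell+R(i_{-1})+\dots+R(i_{-k}).
\]
If one of them exceeds $q$, then $R(i_j)>q/(k+1)$ for some $|j|\le k$. For $t\ge1$, Lemma~\ref{le.tail} gives $\nu\{R(i_0)>t\}\le Ct^{-5}$. Together with \eqref{eq.mult}, it also gives $\nu\{R(i_j)>t\}\le Ct^{-6}$ for $j\ne0$. Hence
\[
\nu\{R^\pm>q\}\le C(k+1)^6n^{-5}.
\]
In proving \eqref{eq.goal} we may thus assume that $\psi=0$ on $\{R^+>q\}$ and that $\varphi=0$ on $\{R^->q\}$. Then $\Phi=\varphi\circ F^q$ depends only on $\ell$ and $(i_j)_{j\ge0}$, and so it is a function on $\bar\Delta$.

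\subsubsection*{Step 3}
Let $Q$ be an atom of $\cf_k$ on which $R^+=j\le q$. The map $F^j$ takes the normalized restriction of $\nu$ to $Q$ to a probability measure on the base of the tower. Let $h_Q$ be the density of its projection to $\bar\Delta$. On the base, $h_Q$ is a constant multiple of a product of $2k+1$ successive inverse Jacobians. Their logarithms have geometrically decreasing Lipschitz constants. Hence $\|h_Q\|_{\rm Lip}\le C$, with $C$ independent of $Q$ and $k$. By Theorem~\ref{th.young},
\[
\left|\frac1{\nu(Q)}\int_Q\varphi\circ F^n\,d\nu-\int\varphi\,d\nu\right|=\left|\int\Phi\cdot\mathcal L^{n-q-j}(h_Q-1)\,d\bar\nu\right|\le Cn^{-5}.
\]
Multiplying by $\nu(Q)$ and by the value of $|\psi|$ on $Q$, and summing over $Q$, we obtain \eqref{eq.goal}.

This proves item (3), and so $\beta(f)\ge5$. The opposite inequality is Theorem~\ref{th.A}. \qed

\end{document}
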